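\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{teosin}{Theorem}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\He}{\mathbf H}
\newcommand{\iso}{\mathrm{Isom}}
\newcommand{\cart}{\mathrm{Cart}}

\title{A short proof that displacement and argument determine\\ a hyperbolic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruiz Stolowicz proved that an irreducible representation of a group on a real or complex hyperbolic space of any dimension is determined by its displacement and by the Cartan invariants of its attracting points. We give an elementary proof, by computing the Gram matrix of a single orbit at infinity.
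\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Infinite-dimensional hyperbolic spaces carry many group actions with no finite-dimensional counterpart, see \cite{BIM,Monod,MonodPy,RS}, and classifying them requires a criterion for conjugacy. The purpose of this note is to give a short proof of the following criterion, due to Gonzalo Emiliano Ruiz Stolowicz (see the Introduction and Theorem 2.3.6 in \cite{RS}).

\begin{teosin}
Let $\F=\R,\C$, let $G$ be a group and let $\rho:G\to\iso_\F(\He^m_\F)$ and $\tau:G\to\iso_\F(\He^{m'}_\F)$ be irreducible representations, where $m$ and $m'$ are finite or infinite.
\begin{enumerate}
\item Suppose that $\rho$ and $\tau$ have the same displacement. If $\rho(g_1),\rho(g_2),\rho(g_3)$ are hyperbolic with pairwise distinct attracting points, then so are $\tau(g_1),\tau(g_2),\tau(g_3)$.
\item A holomorphic isometry conjugates $\rho$ to $\tau$ if, and only if, they have the same displacement and, for all $g_1,g_2,g_3$ as in 1.,
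\[\cart\big(\rho(g_1)_+,\rho(g_2)_+,\rho(g_3)_+\big)=\cart\big(\tau(g_1)_+,\tau(g_2)_+,\tau(g_3)_+\big).\]
\end{enumerate}
\end{teosin}

The terms are defined in Section \ref{prelim}. In finite dimension, rigidity of the displacement is due to Inkang Kim \cite{Kim}, who built on work of Jean-Pierre Otal \cite{Otal}. Nicolas Monod observed that the displacement is insufficient in the infinite-dimensional complex case (see Remark 4.5 in \cite{Monod}). The real case was also obtained by Bruno Duchesne \& Christopher-Lloyd Simon, through a GNS construction for cross-ratios (see Proposition 4.23 in \cite{DS}). Zhongqi Wang \& Shihai Yang \cite{WY} have since combined the theorem with a study of boundary Gram kernels to classify the continuous irreducible complex hyperbolic representations of $\mathrm{PU}(1,n)$, for $n\geq2$.

The proof in \cite{RS} has several stages. Contraction estimates on the boundary and Kim's cross-ratio formula yield a map between the sets of attracting points. The density of pairs of fixed points and the continuity of the Cartan invariant are used to extend it to the limit sets and to show that it preserves a kernel of M\"obius type. A GNS construction for these kernels, based on another one with values in Heisenberg groups, extends the map to the whole boundary. Finally, a theorem of Marc Bourdon \cite{Bourdon} provides the isometry.

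None of these stages is needed here. The displacement is the logarithm of a spectral radius, and the normalised powers of a hyperbolic isometry converge to an operator of rank one. If $\xi$ and $\eta$ are lifts of the attracting and repelling points of a hyperbolic isometry $a$, with $B(\xi,\eta)=1$, this gives
\[\lim_{n\to\infty}\exp\big(\ell(a^nga^{-n}h)-2n\ell(a)\big)=|B(g\eta,\eta)|\,|B(h\xi,\xi)|\]
for \emph{all} $g$ and $h$, with no assumption of general position. The variables separate, so the displacement determines, up to one constant, the moduli of the entries of the Gram matrix of the orbit of $\xi$. The arguments of the entries are Cartan invariants. Equal Gram matrices then give the conjugating linear map directly.

The ingredients have classical sources. The formula above is a variant of the cross-ratio formula of Otal and Kim. Its derivation from rank-one projections follows the treatment of proximal matrices by Benoist \cite{Benoist} and by Bridgeman, Canary, Labourie \& Sambarino (see Section 10 in \cite{BCLS}). Normalised Gram matrices are a standard test for the congruence of finite configurations, see \cite{BE,CG}, and the choice of lifts that turns arguments into Cartan invariants also appears in \cite{RS}. The contribution of this note is to separate the variables and to work on one orbit, which makes the topology and the M\"obius geometry of the boundary unnecessary. The kernels of \cite{RS} also serve there to construct new representations, a subject not treated here.

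There are two sections. The first fixes the notation and states the textbook facts that are taken for granted. The second contains the proof.

\section{Preliminaries}\label{prelim}

We keep the conventions of \cite{RS}. General references are \cite{BIM,DSU,Goldman}.

\subsection{Hyperbolic spaces}

Let $N\neq0$ be an $\F$-Hilbert space of dimension $m$. Provide $L=\F\oplus N$ with its Hilbert norm $\|\cdot\|$ and with the Hermitian form
\[B(s\oplus u,t\oplus v)=s\overline t-\langle u,v\rangle.\]
The space $\He^m_\F$ consists of the lines $[v]$ with $B(v,v)>0$. It is a complete CAT($-1$) space for the metric given by $\cosh d([v],[w])=|B(v,w)|$, where $B(v,v)=B(w,w)=1$. Its boundary $\partial\He^m_\F$ consists of the isotropic lines. Each of them contains a vector $1\oplus u$ with $\|u\|=1$, so the equality case of the Cauchy--Schwarz inequality shows that, for non-zero isotropic vectors $x$ and $y$,
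\begin{equation}\label{zero}
B(x,y)=0\quad\Longleftrightarrow\quad[x]=[y].
\end{equation}
The \textit{Cartan invariant} of three pairwise distinct boundary points is
\[\cart([x],[y],[z])=\mathrm{Arg}\big(B(x,y)B(y,z)B(z,x)\big).\]
It is identically zero when $\F=\R$.

The space $\He^{m'}_\F$ is built in the same way from a space $L'$, whose form is also denoted $B$. An isometry between two such hyperbolic spaces is \textit{holomorphic} if it has a \textit{lift}, that is, if it is induced by an $\F$-linear bijection preserving $B$. (For $\F=\R$ every isometry has one.) The group of holomorphic isometries of $\He^m_\F$ is denoted $\iso_\F(\He^m_\F)$. A lift $\tilde g$ of $g$ is unique up to a scalar of modulus one, so we may write $|B(gx,hy)|$ for $|B(\tilde gx,\tilde hy)|$.

\begin{lem}\label{norms}
Let $o_0=1\oplus0$.
\begin{enumerate}
\item If $B(o,o)=1$, then $\|v\|_o^2=2|B(v,o)|^2-B(v,v)$ defines a Hilbert norm on $L$ equivalent to $\|\cdot\|$.
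\item If $g\in\iso_\F(\He^m_\F)$, then $\|\tilde g\|=e^{d([o_0],g[o_0])}$.
\end{enumerate}
\end{lem}
\begin{proof}
Up to a scalar of modulus one, $o=\cosh(t)\oplus\sinh(t)u$, where $\|u\|=1$ and $t=d([o_0],[o])$. Let $S$ be the linear map that multiplies $1\oplus(\pm u)$ by $e^{\pm t}$ and is the identity on $0\oplus u^\perp$. It preserves $B$, sends $o_0$ to $o$ and satisfies $\|S\|=\|S^{-1}\|=e^t$. As $\|\cdot\|_{o_0}=\|\cdot\|$, we get $\|v\|_o=\|S^{-1}v\|$, which proves 1. For 2., take $o=\tilde g^{-1}o_0$ and note that $\|\tilde gv\|=\|v\|_o=\|S^{-1}v\|$.
\end{proof}

\subsection{Isometries and representations}

The \textit{displacement} of an isometry $g$ is $\ell(g)=\inf_pd(p,gp)$. As in every CAT(0) space, for any point $p$,
\begin{equation}\label{stable}
\ell(g)=\lim_{n\to\infty}\tfrac1n\,d(p,g^np).
\end{equation}
Indeed, by the triangle inequality the limit exists, is independent of $p$ and is at most $\ell(g)$. Conversely, the midpoint $q$ of any segment $[p,gp]$ satisfies $2d(q,gq)\leq d(p,g^2p)$. Thus $2\ell(g)\leq\ell(g^2)$, and by iteration $2^k\ell(g)\leq d(p,g^{2^k}p)$.

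The isometry $g$ is \textit{hyperbolic} if $\ell(g)>0$. A representation $\rho:G\to\iso_\F(\He^m_\F)$ is \textit{non-elementary} if all its orbits in $\He^m_\F\cup\partial\He^m_\F$ are infinite. It is \textit{irreducible} if, in addition, it has no proper invariant $\F$-hyperbolic subspace. This means that $L$ is the only closed subspace that is invariant under the lifts of $\rho(G)$ and contains a vector $v$ with $B(v,v)>0$. Two representations $\rho$ and $\tau$ \textit{have the same displacement} if $\ell\circ\rho=\ell\circ\tau$.

We use two facts from the standard classification of isometries and of isometric actions (see Sections 6.1 and 6.2 in \cite{DSU}).
\begin{enumerate}
\item[F1.] A hyperbolic isometry $g$ preserves a unique geodesic line and translates it by $\ell(g)$, from the \textit{repelling point} $g_-\in\partial\He^m_\F$ towards the \textit{attracting point} $g_+\in\partial\He^m_\F$. In particular, $(hgh^{-1})_+=hg_+$ for every isometry $h$.
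\item[F2.] A group of isometries without hyperbolic elements fixes a point of $\He^m_\F\cup\partial\He^m_\F$.
\end{enumerate}

\section{Gram matrices and hyperbolic representations}

In Subsection \ref{moduli} the displacement is shown to determine the moduli of the Hermitian products along an orbit of attracting points. In Subsection \ref{complete} the Cartan invariant supplies their arguments.

\subsection{Displacement and spectral radius}\label{moduli}

For a bounded operator $T$ on $L$, let $r(T)=\lim_k\|T^k\|^{1/k}$ be its spectral radius. By Lemma \ref{norms} and (\ref{stable}), every $g\in\iso_\F(\He^m_\F)$ satisfies
\begin{equation}\label{radius}
r(\tilde g)=e^{\ell(g)}.
\end{equation}
The next lemma is a special case of a continuity theorem of Newburgh \cite{Newburgh}. We include a direct proof.

\begin{lem}\label{rankone}
Let $\xi\in L$ and let $\varphi$ be a bounded linear form on $L$. If bounded invertible operators $T_n$ converge in norm to $T=\varphi(\cdot)\xi$, then $r(T_n)\to|\varphi(\xi)|$.
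\end{lem}
\begin{proof}
Note that $T^2=\varphi(\xi)T$. If $\varphi(\xi)=0$, then $r(T_n)^2\leq\|T_n^2\|\to0$.

Otherwise, after dividing all the operators by $\varphi(\xi)$, suppose that $\varphi(\xi)=1$. Then $\|T\|\geq1$ and $\epsilon_n=\|T_n^2-T_n\|\to0$. Fix $n$ so large that $\|T_n\|\geq\frac12$ and $\epsilon_n\leq\frac14$, and put $q_k=\|T_n^{k+1}\|/\|T_n^k\|$. From $\|T_n^{k+2}-T_n^{k+1}\|\leq\epsilon_n\|T_n^k\|$ we get
\[|q_{k+1}-1|\leq\epsilon_n/q_k.\]
As $q_0\geq\frac12$, induction gives $q_k\geq\frac12$ and $|q_{k+1}-1|\leq2\epsilon_n$ for every $k\geq0$. Since $\|T_n^k\|=q_0\cdots q_{k-1}$, it follows that $|r(T_n)-1|\leq2\epsilon_n$.
\end{proof}

For each hyperbolic isometry $a$, choose lifts $\xi_a$ of $a_+$ and $\eta_a$ of $a_-$ with $B(\xi_a,\eta_a)=1$.

\begin{prop}\label{formula}
If $a,b,g,h\in\iso_\F(\He^m_\F)$ and $a,b$ are hyperbolic, then
\[\lim_{n\to\infty}\exp\big(\ell(a^ngb^{-n}h)-n\ell(a)-n\ell(b)\big)=|B(g\eta_b,\eta_a)|\,|B(h\xi_a,\xi_b)|.\]
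\end{prop}
\begin{proof}
Take the lift $\tilde a$ for which $\tilde a\xi_a=\lambda\xi_a$ with $\lambda>0$. Then $\tilde a\eta_a=\lambda^{-1}\eta_a$, so $a$ translates the geodesic $t\mapsto[e^t\xi_a+e^{-t}\eta_a]$ by $\log\lambda$. By F1, $\lambda=e^{\ell(a)}$. Every $v\in L$ can be written as
\[v=B(v,\eta_a)\xi_a+B(v,\xi_a)\eta_a+w,\]
where $w$ belongs to the $B$-orthogonal complement $W$ of $\{\xi_a,\eta_a\}$, and the map $v\mapsto w$ is bounded. For $o=(\xi_a+\eta_a)/\sqrt2$ one has $\|w\|_o^2=-B(w,w)$ on $W$, so $\tilde a$ restricts to an isometry of $(W,\|\cdot\|_o)$. The same holds for $b$. Hence, in operator norm,
\[e^{-n\ell(a)}\tilde a^n\to B(\cdot,\eta_a)\xi_a\qquad\text{and}\qquad e^{-n\ell(b)}\tilde b^{-n}\to B(\cdot,\xi_b)\eta_b.\]
Therefore the operators $e^{-n\ell(a)-n\ell(b)}\,\tilde a^n\tilde g\tilde b^{-n}\tilde h$ converge in norm to
\[v\mapsto B(\tilde g\eta_b,\eta_a)\,B(\tilde hv,\xi_b)\,\xi_a,\]
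and the claim follows from Lemma \ref{rankone} and (\ref{radius}).
\end{proof}

\begin{cor}\label{proportional}
Let $\rho$ and $\tau$ be non-elementary representations of $G$ with the same displacement. If $\rho(a)$ and $\rho(b)$ are hyperbolic, then so are $\tau(a)$ and $\tau(b)$, and there exists $c>0$ such that for every $h\in G$,
\[\big|B(\rho(h)\xi_{\rho(a)},\xi_{\rho(b)})\big|=c\,\big|B(\tau(h)\xi_{\tau(a)},\xi_{\tau(b)})\big|.\]
In particular, $\rho(a)_+=\rho(b)_+$ if, and only if, $\tau(a)_+=\tau(b)_+$.
\end{cor}
\begin{proof}
Being hyperbolic depends only on the displacement. For $\sigma=\rho,\tau$, put
\[u_\sigma(g)=\big|B(\sigma(g)\eta_{\sigma(b)},\eta_{\sigma(a)})\big|\qquad\text{and}\qquad v_\sigma(h)=\big|B(\sigma(h)\xi_{\sigma(a)},\xi_{\sigma(b)})\big|.\]
By Proposition \ref{formula}, $u_\rho(g)v_\rho(h)=u_\tau(g)v_\tau(h)$ for all $g,h\in G$. The orbits of $\rho$ are infinite, so by (\ref{zero}) neither $u_\rho$ nor $v_\rho$ is identically zero. Choose $g$ with $u_\rho(g)\neq0$ and let $c=u_\tau(g)/u_\rho(g)$. Then $v_\rho=cv_\tau$, which forces $c>0$. For the last assertion, take $h=1$ and use (\ref{zero}).
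\end{proof}

This proves part 1 of the theorem in the introduction.

\subsection{The Cartan invariant and the conjugating isometry}\label{complete}

As in a Hilbert space, a family of vectors with dense span is determined by its Gram matrix.

\begin{lem}\label{gram}
Let $(x_i)_{i\in I}$ and $(y_i)_{i\in I}$ span dense subspaces of $L$ and $L'$, respectively. If $B(x_i,x_j)=B(y_i,y_j)$ for all $i,j$, then there exists a linear bijection $U:L\to L'$ that preserves $B$ and sends each $x_i$ to $y_i$.
\end{lem}
\begin{proof}
By density, some finite combination $o=\sum c_ix_i$ satisfies $B(o,o)=1$. Then $o'=\sum c_iy_i$ satisfies $B(o',o')=1$. The norms of Lemma \ref{norms} are expressed in terms of $B$, so
\[\Big\|\sum\lambda_ix_i\Big\|_o=\Big\|\sum\lambda_iy_i\Big\|_{o'}\]
for every finite combination. Thus $\sum\lambda_ix_i\mapsto\sum\lambda_iy_i$ is a well-defined linear isometry between dense subspaces of two Hilbert spaces. It extends to a linear bijection, which preserves $B$ by continuity.
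\end{proof}

Holomorphic isometries preserve displacements, attracting points and Cartan invariants, so the conditions in part 2 of the theorem in the introduction are necessary. Their sufficiency is contained in the following statement. By F1, its hypothesis is the condition of part 2 for the triples $(a,gag^{-1},hah^{-1})$ alone.

\begin{teo}\label{main}
Let $\rho:G\to\iso_\F(\He^m_\F)$ and $\tau:G\to\iso_\F(\He^{m'}_\F)$ be irreducible representations with the same displacement. Fix $a\in G$ with $\rho(a)$ hyperbolic, which exists by F2, and put $p=\rho(a)_+$ and $q=\tau(a)_+$. Suppose that
\[\cart\big(p,\rho(g)p,\rho(h)p\big)=\cart\big(q,\tau(g)q,\tau(h)q\big)\]
for all $g,h\in G$ such that $p,\rho(g)p,\rho(h)p$ are pairwise distinct. Then there exists a holomorphic isometry $A:\He^m_\F\to\He^{m'}_\F$ such that $A\rho(g)A^{-1}=\tau(g)$ for every $g\in G$.
\end{teo}
\begin{proof}
\textit{The moduli.} Apply Corollary \ref{proportional} with $b=a$, and put $\xi=\xi_{\rho(a)}$ and $\xi'=\sqrt c\,\xi_{\tau(a)}$. As the lifts preserve $B$, for all $g,h\in G$,
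\begin{equation}\label{samemoduli}
\big|B(\rho(g)\xi,\rho(h)\xi)\big|=\big|B(\tau(g)\xi',\tau(h)\xi')\big|.
\end{equation}
By (\ref{zero}), the points $p$ and $q$ therefore have the same stabiliser in $G$. Let $I\subset G$ be a set of representatives of its left cosets, with $1\in I$. It is infinite because $\rho$ is non-elementary.

\textit{The arguments.} Put $x_1=\xi$ and $y_1=\xi'$. For $i\in I\setminus\{1\}$, let $x_i$ and $y_i$ be the images of $\xi$ and $\xi'$ under the lifts of $\rho(i)$ and $\tau(i)$ for which
\[B(x_i,x_1)>0\qquad\text{and}\qquad B(y_i,y_1)>0.\]
We claim that $B(x_i,x_j)=B(y_i,y_j)$ for all $i,j\in I$. By (\ref{samemoduli}) the two numbers have the same modulus. If $i=j$, both vanish, and if exactly one of $i,j$ equals $1$, both are positive. In the remaining case their arguments are $\cart(p,\rho(i)p,\rho(j)p)$ and $\cart(q,\tau(i)q,\tau(j)q)$, which are equal by hypothesis.

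\textit{The isometry.} The lines $[x_i]$ form the orbit of $p$, so their closed span is invariant under the lifts of $\rho(G)$. It contains $v=x_1+x_i$, and $B(v,v)>0$ for $i\neq1$. By irreducibility this span is $L$. Likewise, the closed span of the $y_i$ is $L'$. Lemma \ref{gram} now provides a holomorphic isometry $A$ such that $A\rho(h)p=\tau(h)q$ for every $h\in I$, and hence for every $h\in G$.

\textit{Equivariance.} Let $g\in G$. The isometry $\rho(g)^{-1}A^{-1}\tau(g)A$ fixes every point $\rho(h)p$, so a lift $S$ of it satisfies $Sx_i=\lambda_ix_i$ for some scalars $\lambda_i$. As $S$ preserves $B$, (\ref{zero}) gives $\lambda_i\overline{\lambda_k}=1$ whenever $i\neq k$. Given $i,j\in I$, choosing $k\in I\setminus\{i,j\}$ shows that $\lambda_i=\lambda_j$. Thus the bounded operator $S$ is scalar on a dense subspace, and so on $L$. This means that $\tau(g)A=A\rho(g)$.
\end{proof}

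For $\F=\R$ all the Cartan invariants vanish, so the same proof shows that the displacement alone determines an irreducible real hyperbolic representation.

\end{document}
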